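\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,xspace}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LHC}{\textsc{List $H$-Coloring}\xspace}
\newcommand{\containment}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\sm}{\setminus}

\title{Fractional kernelization exponents for list $H$-coloring\\ parameterized by vertex cover}
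\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \LHC, a graph $G$ is given with a list of vertices of a fixed graph $H$ at each of its vertices, and we ask for a homomorphism from $G$ to $H$ that obeys the lists. We study the optimal kernel size in terms of the size $k$ of a vertex cover of $G$. Piecyk, Pieterse, Rz\k{a}\.zewski, and Wahlstr\"om placed its exponent between two integers $d^*(H)$ and $c^*(H)\le d^*(H)+1$, and conjectured that $d^*(H)$ is the answer. Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, we show that it is not.
\begin{itemize}
\item For every $d\ge3$ there is a graph $H$ with $d^*(H)=d$ whose optimal exponent is exactly $d+\frac12$.
\item For all $m\ge2$ and $d\ge2m+3$ there is a graph $H$ with $d^*(H)=d$ whose optimal exponent is exactly $d+1-\frac1m$.
\end{itemize}
Hence the exponent need not be an integer, and no bound of the form $d^*(H)+\gamma$ with $\gamma<1$ holds for all $H$. These results concern the number of vertices and edges. If edges are free of charge, then $\Oh(k^{d^*(H)})$ vertices always suffice.
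\end{abstract}

\section{Introduction}

Fix a graph $H$, possibly with loops, and call its vertices \emph{colors}. An instance of \LHC consists of a graph $G$ and a list $\cL(v)\subseteq V(H)$ for each $v\in V(G)$. The task is to decide whether there is a \emph{list homomorphism}: a choice of colors $\vphi(v)\in\cL(v)$ under which adjacent vertices receive adjacent colors. Taking $H=K_q$ gives list coloring with $q$ colors. By a theorem of Feder, Hell, and Huang~\cite{FHH}, the problem is in \textsf{P} when $H$ is a bi-arc graph and is \textsf{NP}-hard for all other $H$.

\paragraph{Kernels parameterized by vertex cover.}
Suppose that $G$ comes with a vertex cover of size $k$. We write $\delta(H)=\delta$ if \LHC has a kernel with $\Oh(k^\delta)$ vertices and edges, while a generalized kernel of size $\Oh(k^{\delta-\eps})$, for any $\eps>0$, would imply \containment. The work of Jansen and Kratsch~\cite{JK} and of Jansen and Pieterse~\cite{JP} gives $\delta(K_q)=q-1$ for $q\ge3$. Piecyk, Pieterse, Rz\k{a}\.zewski, and Wahlstr\"om~\cite{PPRW} asked for the value of $\delta(H)$ in general. They introduced two integers $c^*(H)$ and $d^*(H)$, recalled in Section~\ref{sec:prel}, and proved the following.

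\begin{theorem}[\cite{PPRW}]\label{thm:known}
Let $H$ be a non-bi-arc graph, and put $c=c^*(H)$ and $d=d^*(H)$. Then $2\le d\le c\le d+1$, and \LHC parameterized by the size $k$ of a vertex cover
\begin{enumerate}[(a)]
\item has a kernel with $\Oh(k^c)$ vertices and edges, and with $\Oh(k^{c-2^{1-c}})$ vertices and edges if $c>d$,
\item has no kernel with $\Oh(k^{d-\eps})$ vertices and edges, for any $\eps>0$, unless \containment.
\end{enumerate}
\end{theorem}

This determines $\delta(H)$ when $c=d$. For the other case they proposed that the lower bound is the truth.

\begin{conjecture*}[\cite{PPRW}]
Whatever the graph $H$, instances of \LHC with a vertex cover of size $k$ can be kernelized to $\Oh(k^{d^*(H)})$ vertices.
\end{conjecture*}

They proved that $\delta(H)=d^*(H)$ for powers of sufficiently long cycles and for graphs with $c^*(H)\ge\Delta(H)$, and they reported supporting computer searches. They also observed that the conjecture would follow if the optimal exponent were always an integer, and asked whether it is. A similar gap of one appears in the general bounds of Berkman and Haviv~\cite{BH} for the problem without lists. Haviv~\cite{Haviv} found the exact exponents of several related coloring problems, and all of them are integers.

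\paragraph{Our contribution.}
We show that $\delta(H)$ can exceed $d^*(H)$, and we determine it exactly for our examples.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $m$ and $d$ be integers such that either $m=2$ and $d\ge3$, or $m\ge2$ and $d\ge 2m+3$. There is a bipartite non-bi-arc graph $H$ with
\[
d^*(H)=d,\qquad c^*(H)=d+1,\qquad\text{and}\qquad \delta(H)=d+1-\frac1m .
\]
\end{restatable}

The smallest of these graphs has $44$ vertices, $d^*(H)=3$, and $\delta(H)=7/2$. Taking $m$ as large as possible shows that Theorem~\ref{thm:known}(a) cannot be improved by a fixed power of $k$.

\begin{corollary}\label{cor:gap}
For every $c\ge8$ there is a graph $H$ with $c^*(H)=d^*(H)+1=c$ and $\delta(H)=c-\frac{1}{\lfloor c/2\rfloor-2}$. In particular, $\delta(H)-d^*(H)$ can be arbitrarily close to $1$.
\end{corollary}

The conjecture is worded in terms of vertices only, whereas $\delta(H)$ and all the kernels in~\cite{PPRW} account for edges as well. Unless \containment, Theorem~\ref{thm:main} refutes the conjecture for vertices and edges. Our proof also refutes it for vertices alone if the kernel must output a subgraph of its input, as those in~\cite{PPRW} do. With neither requirement the statement is true, for a reason unrelated to compression: the information can be moved into the edges.

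\begin{restatable}{theorem}{thmvertices}\label{thm:vertices}
If $c^*(H)\ge3$, then \LHC parameterized by the size $k$ of a vertex cover has a kernel with $\Oh(k^{\lceil c^*(H)/2\rceil})$ vertices. Consequently, for every $H$ it has a kernel with $\Oh(k^{d^*(H)})$ vertices.
\end{restatable}

We do not determine $\delta(H)$ for every $H$. In particular, we leave open whether $d^*(H)=2$ implies $\delta(H)=2$. We also do not know where, between $2^{1-c}$ and $\Oh(1/c)$, the best general saving in Theorem~\ref{thm:known}(a) lies.

\paragraph{The CSP connection and our methods.}
Each vertex outside the vertex cover is a constraint on the colors of its neighbors. A family of constraints is \emph{non-redundant} if each of them can be violated while all the others hold~\cite{BCK,BG}. The saving $2^{1-c}$ above comes from Carbonnel's bound on such families~\cite{Carbonnel}. Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om~\cite{BGJLW} showed that every rational number at least $1$ is the kernelization exponent of some constraint language. They also built ternary relations with fractional non-redundancy exponents by adding a free coordinate to graphs of high girth. Non-integral exponents of non-redundancy are now known for Boolean relations too~\cite{BCGHNSY}. These results do not decide the conjecture, because we cannot choose the language freely: $d^*(H)$ takes into account all lists and all colors, including the colors that were introduced only to realize a relation.

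Our lower bound starts from a non-redundant $c$-uniform hypergraph with $k^{c-1/m}$ edges, defined by one quadratic equation. For $m=2$ it is the point--line incidence graph of a plane with free coordinates added, and this case is the idea of~\cite{BGJLW}. The main difficulty is to realize its constraint in a graph $H$ without raising $d^*(H)$ to $c$. We do so with set systems that have a single \emph{comatching} of size $c$, in the terminology of Pohoata, Yang, and Zhang~\cite{PYZ}. Storing the inputs of a composition on the edges of a dense hypergraph goes back to Dell and van Melkebeek~\cite{DvM} and Dell and Marx~\cite{DM}.

The matching kernel uses linear dependencies over $\mathrm{GF}(2)$, like the polynomial method of~\cite{JP}, but looks for them in common links of a few vertices. Cycles in common links were used by Brown, Erd\H{o}s, and S\'os~\cite{BES} to find spheres in $3$-graphs. We turn such cycles into redundant constraints by the parity argument from Sperner's lemma. The way we pass between the two sides of $H$ is modeled on Dowker's duality~\cite{Dowker}.

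\section{Notation and preliminaries}\label{sec:prel}

We write $[n]=\{1,\dots,n\}$. Constants in $\Oh$-notation may depend on $H$.

\paragraph{The two invariants.}
Let $L\subseteq V(H)$. A set $S\subseteq V(H)$ is an \emph{obstruction} for $L$ if $S$ has no common neighbor in $L$, but each proper subset of $S$ has one. The number $c^*(H)$ is the largest size of an obstruction, over all $L$.

A \emph{lower bound structure of order $d$} consists of a set $L$, distinct colors $v_1,\dots,v_d$, and colors $v_1',\dots,v_d'$, subject to three conditions. First, neither of $N(v_i)$ and $N(v_i')$ contains the other. Second, $\{v_1,\dots,v_d\}$ has no common neighbor in $L$. Third, replacing $v_i$ by $v_i'$ for any nonempty set of indices gives a set with a common neighbor in $L$. In particular, $\{v_1,\dots,v_d\}$ is an obstruction for $L$. The number $d^*(H)$ is the largest order of such a structure.

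Let $X$ be a vertex cover of $G$, and let $\vphi$ be a list homomorphism of $G[X]$. If $\vphi$ cannot be extended to $v\notin X$, then a minimal subset of $N(v)$ responsible for this is mapped bijectively to an obstruction for $\cL(v)$. This gives the following fact from~\cite{PPRW}.

\begin{observation}\label{obs:extend}
The map $\vphi$ extends to $G$ if and only if $\vphi(S)$ has a common neighbor in $\cL(v)$ for all $v\notin X$ and all $S\subseteq N(v)$ with $|S|\le c^*(H)$.
\end{observation}

\paragraph{Kernels.}
A \emph{generalized kernel} of size $g(k)$ transforms, in polynomial time, an instance with parameter $k$ into an equivalent instance of some problem, of bit size at most $g(k)$. It is a \emph{kernel} if the problem stays the same. A graph with $n$ vertices and edges, together with its lists, takes $\Oh(n\log n)$ bits. A $2$-approximate vertex cover can be computed in polynomial time, so we assume that the cover is part of the input. We use the following case of the theorem on cross-compositions of bounded cost.

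\begin{theorem}[Bodlaender, Jansen, and Kratsch~\cite{BJK}]\label{thm:bjk}
Let $\mathcal Q$ be a parameterized problem and let $\delta>0$ be real. Suppose that a polynomial-time algorithm maps any $M$ strings of a common length $n$ to an instance of $\mathcal Q$ with parameter at most $M^{1/\delta+o(1)}n^{\Oh(1)}$, which is a yes-instance exactly when some input string encodes a satisfiable $3$-CNF formula. Then $\mathcal Q$ has no generalized kernel of size $\Oh(k^{\delta-\eps})$, for any $\eps>0$, unless \containment.
\end{theorem}

\section{Definition of the target graphs}\label{sec:graphs}

Fix integers $m\ge2$, $r\ge2m-2$, and $t\ge2$, and put $c=r+t$. For $i\in[r]$ let
\[
N_i=\{(i,T) : T\subseteq[r]\sm\{i\},\ |T|\ge r-m+1\},\qquad A_i=\{x_i,o_i\}\cup N_i,
\]
where $x_i$ and $o_i$ are new symbols. Two elements $(i,T)$ and $(j,T')$ \emph{conflict} if $j\in T$ and $i\in T'$.

\begin{observation}\label{obs:pigeon}
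Let $(i,T_i)\in N_i$ for each $i\in[r]$. Then two of these elements conflict, and some index belongs to at least $m-1$ of the sets $T_i$.
\end{observation}
\begin{proof}
We have $|T_i|\ge r/2$, so $\sum_i|T_i|\ge r^2/2$. This is more than $\binom r2$ and at least $r(m-1)$.
\end{proof}

Let $U=A_1\cup\dots\cup A_r$. A \emph{word} is a set $\tau\subseteq U$ with exactly one element $\tau_i$ in each $A_i$. Its \emph{support} is $\{i:\tau_i\ne x_i\}$, and $\sigma=\{x_1,\dots,x_r\}$ is the word with empty support. A word is \emph{forbidden} if
\begin{itemize}
\item its support is $\{i\}$ and $\tau_i=o_i$, or
\item its support is $\{i,j\}$ and $\tau_i$ conflicts with $\tau_j$.
\end{itemize}
All other words are \emph{allowed}. Next, let $Z=\{a_j,b_j:j\in[t]\}$. A \emph{row} is a subset of $Z$ with exactly one of $a_j,b_j$ for each $j$. We put
\[
\ba=\{a_1,\dots,a_t\},\qquad x_{r+j}=a_j,\qquad \Sigma=\sigma\cup\ba=\{x_1,\dots,x_c\},\qquad P=U\cup Z .
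\]

A family $\cB$ of subsets of $P$ defines a bipartite graph $H$ as follows. One side consists of the \emph{points}, which are the elements of $P$ and two more elements $\top,\bot$. The other side consists of the \emph{blocks}, which are the members of $\cB$ and the \emph{small} blocks $\{\top,p\}$ and $\{\bot,p\}$ for $p\in P$. A block is adjacent to the points it contains. The small blocks are needed only to build Boolean gadgets.

A \emph{face} is a subset of a block, that is, a set of points with a common neighbor. A set $Y$ of points is a \emph{comatching} if every $y\in Y$ has a \emph{witness}, meaning a block that contains $Y\sm\{y\}$ but not $y$. Different points have different witnesses, and subsets of comatchings are comatchings. If $|Y|\ge4$, then no witness is small, and so $Y\subseteq P$. We construct two kinds of families $\cB$, both with the following properties.
\begin{enumerate}[(P1)]
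\item The set $\Sigma$ is not a face. Every other union of an allowed word and a row is a face.
\item For each $i\in[c]$, exactly one block, denoted by $F_i$, contains $\Sigma\sm\{x_i\}$.
\item The set $\Sigma$ is the only comatching of size $c$.
\end{enumerate}
Note that (P1) and (P2) already imply that $\Sigma$ is a comatching.

\subsection{Hexagon graphs}

Let $m=r=2$, and let $t\ge2$ be arbitrary. Name the six elements of $U$ as
\[
h_0=x_1,\quad h_1=x_2,\quad h_2=(1,\{2\}),\quad h_3=o_2,\quad h_4=o_1,\quad h_5=(2,\{1\}),
\]
with indices modulo $6$. The allowed words are the six pairs $\{h_i,h_{i+1}\}$. The \emph{arc} centered at $h_i$ is $\{h_{i-1},h_i,h_{i+1}\}$, and it is even or odd according to $i$. Take all unions of
\begin{itemize}
\item an even arc and a row containing $a_1$, and
\item an odd arc and a row containing $b_1$.
\end{itemize}
Then delete $h_1$ from the single set $\{h_5,h_0,h_1\}\cup\ba$. The resulting family is $\cB$, and we call $H$ a \emph{hexagon graph}. For $t=2$ it has $12$ points, $12$ blocks in $\cB$, and $20$ small blocks.

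\begin{lemma}\label{lem:hex}
Hexagon graphs satisfy \textup{(P1)--(P3)}.
\end{lemma}
\begin{proof}
Each allowed word lies in exactly one even arc and exactly one odd arc. The deletion therefore uncovers $\Sigma$ and no other union of an allowed word and a row, which gives (P1). Property (P2) holds with
\begin{align*}
F_1&=\{h_1,h_2,h_3\}\cup\ba, & F_3&=\{h_0,h_1,h_2\}\cup(\ba\sm\{a_1\})\cup\{b_1\},\\
F_2&=\{h_5,h_0\}\cup\ba, & F_{2+j}&=\{h_5,h_0,h_1\}\cup(\ba\sm\{a_j\})\cup\{b_j\}\quad(2\le j\le t).
\end{align*}

Let $Y$ be a comatching of size $t+2\ge4$. Any three of its points lie in a common witness, so $Y$ contains at most one of $a_j,b_j$ for each $j$. If $Y$ had three points in $U$, they would form an arc. The witness of the center would then contain both ends but not the center, and no block does so. Thus $Y$ is the union of a pair from $U$ and a row $z$.

Let $z_1\in\{a_1,b_1\}$ and $z_2\in\{a_2,b_2\}$ be elements of $z$. The witness of $z_2$ contains $z_1$, and the witness of $z_1$ does not. Hence the pair lies in both an even and an odd arc, so its points are consecutive. One of them, say $h_i$, has the parity of the arcs used with $z$. Let $h$ be the other. The witness of $h$ contains $z$ and $h_i$, so it comes from the arc centered at $h_i$. This arc contains $h$, so the witness is the shortened block. Therefore $h=h_1$, $h_i=h_0$, and $z=\ba$, that is, $Y=\Sigma$.
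\end{proof}

\subsection{Pattern graphs}

Now let $m\ge2$ and $r\ge2m-2$ be arbitrary, and let $t=6$. Split $Z$ into $Z_1=\{a_j,b_j:j\le3\}$ and $Z_2=\{a_j,b_j:j\ge4\}$. The set $Z_1$ has two \emph{constant patterns}, $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and three \emph{mixed patterns},
\[
Z_1\sm\{a_1,b_2\},\qquad Z_1\sm\{a_2,b_3\},\qquad Z_1\sm\{a_3,b_1\}.
\]
The patterns of $Z_2$ are obtained by adding $3$ to all indices. The part of any row in $Z_g$ lies in a pattern of $Z_g$. No mixed pattern contains a constant one.

An allowed word is \emph{near} if its support has size at most $1$, and \emph{far} otherwise. A far word $\tau$ has \emph{type 1} if its support is $\{i,j\}$ with $i<j$, and $\tau_i=(i,T)$ for some $T\ni j$. All other far words have \emph{type 2}. With $D_1$ and $D_2$ ranging over the patterns of $Z_1$ and $Z_2$, the family $\cB$ consists of the following sets:
\begin{enumerate}[(B1)]
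\item $\tau\cup Z_1\cup D_2$ for $\tau$ of type 1, and $\tau\cup D_1\cup Z_2$ for $\tau$ of type 2;
\item $\tau\cup D_1\cup D_2$, where $\tau$ is near and at least one of $D_1,D_2$ is mixed;
\item $U\cup D_1\cup D_2$, where $D_1,D_2$ are constant and $D_1\cup D_2\ne\ba$ (three sets);
\item $(\Sigma\sm\{x_i\})\cup N_i$ for $i\in[r]$.
\end{enumerate}
We call $H$ a \emph{pattern graph}.

\begin{lemma}\label{lem:pattern}
Pattern graphs satisfy \textup{(P1)--(P3)}. Moreover,
\begin{enumerate}[(i)]
\item if $\tau$ is a forbidden word, then $\tau\cup\ba$ is not a face;
\item $F_l=(\Sigma\sm\{x_l\})\cup N_l$ and $F_l\cap F_i=\Sigma\sm\{x_l,x_i\}$ for all $l\in[r]$ and $i\in[c]\sm\{l\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only blocks of kinds (B1) and (B4) contain $\ba$. They contain neither $\sigma$ nor a forbidden word, so $\Sigma$ is not a face and (i) holds. A far word together with any row lies in a block (B1). A near word together with a row other than $\ba$ lies in a block (B2) or (B3). A near word other than $\sigma$ together with $\ba$ lies in a block (B4). This proves (P1).

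For $i\in[r]$, no far word contains $\sigma\sm\{x_i\}$, so the only block containing $\Sigma\sm\{x_i\}$ is the $i$-th set in (B4). A block containing $\Sigma\sm\{a_j\}$ contains $\sigma$ and meets $\ba$ in both halves of $Z$, so it is of kind (B2). It must be the union of $\sigma$, the mixed pattern that omits $a_j$, and the three points of $\ba$ in the other half. This proves (P2) and (ii).

For (P3), let $Y$ be a comatching of size $r+6$, and fix a witness for each of its points. Let $g\in\{1,2\}$. The witness of a point $y\in Y\cap Z_g$ meets $Z_g$ in a pattern, whose complement in $Z_g$ meets $Y$ exactly in $y$. We say that $y$ \emph{uses} this pattern. Different points use different patterns. The complements of the two constant patterns partition $Z_g$, and so do the complements of the three mixed ones. Hence $|Y\cap Z_g|=2$ if both constant patterns are used, and $|Y\cap Z_g|=3$ if all mixed patterns are used. In every case $|Y\cap Z_g|\le3$.

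If $|Y\cap Z_g|=3$, then two of the points use mixed patterns. The third point lies in neither of their complements, so it lies in the complement of the third mixed pattern. Thus $Y\cap Z_g$ is contained in no mixed pattern.

Suppose that $Y$ has two points in the same $A_i$. The witnesses of the other $r+4\ge6$ points contain both of them. However, only $F_i$ and the three blocks (B3) contain two points of $A_i$, a contradiction. Therefore $Y\cap U$ is a word $\tau$, and $|Y\cap Z_1|=|Y\cap Z_2|=3$.

Some witness contains $\tau$ and meets $Z_1$ in a mixed pattern, so $\tau$ is near or of type 2. The same argument for $Z_2$ shows that $\tau$ is near or of type 1. So $\tau$ is near, and its support is contained in $\{i\}$ for some $i\in[r]$. Consider the witness of $\tau_i$. It contains $\sigma\sm\{x_i\}$, which excludes (B1). It contains $Y\cap Z$, which excludes (B2). It omits $\tau_i$, which excludes (B3). Hence it is $F_i$. It follows that $Y\cap Z=\ba$ and $\tau_i\notin N_i$, so $\tau_i=x_i$ and $Y=\Sigma$.
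\end{proof}

By a \emph{target graph} we mean a hexagon graph or a pattern graph, with its parameters $m$, $r$, and $c$.

\begin{lemma}\label{lem:cstar}
A target graph $H$ is non-bi-arc and satisfies $c^*(H)=c$. Every obstruction of size $c$, for any $L$, equals $\Sigma$ or $\{F_1,\dots,F_c\}$.
\end{lemma}
\begin{proof}
The vertices $x_1,x_2,x_3,F_1,F_2,F_3$ induce a $6$-cycle, so $H$ is not a bi-arc graph~\cite{FHH}. The set $\Sigma$ is an obstruction for $V(H)$.

Let $S$ be an obstruction with $|S|\ge c$. For each $v\in S$, choose a vertex that is adjacent to all of $S\sm\{v\}$ but not to $v$. These vertices are distinct and form a set $S'$. The sets $S$ and $S'$ lie on opposite sides of $H$, and the one that consists of points is a comatching. All its subsets of size $c$ are comatchings, so it equals $\Sigma$ by (P3). If $S'=\Sigma$, then $S=\{F_1,\dots,F_c\}$ by (P2).
\end{proof}

We prove that $d^*(H)=c-1$ in Section~\ref{sec:tight}, as a by-product of the kernel.

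\section{Lower bound}

\begin{theorem}\label{thm:lower}
Let $H$ be a target graph. Then \LHC parameterized by the size $k$ of a vertex cover has no generalized kernel of size $\Oh(k^{c-1/m-\eps})$, for any $\eps>0$, unless \containment. This holds even if all vertices outside the given cover have degree $c$.
\end{theorem}

A subgraph with $n$ vertices of such an instance has $\Oh(n+k^2)$ edges, and $c-1/m>2$. So the same lower bound applies to the number of vertices of any kernel that outputs a subgraph.

We first build the hypergraph. Let $q\ge r$ be a prime, and regard $1,\dots,r$ as distinct elements of $\mathbb F_q$. Let $V_1,\dots,V_c$ be disjoint copies of the set of pairs $(g,\gamma)$, where $g$ is a polynomial over $\mathbb F_q$ of degree at most $m-2$ and $\gamma\in\mathbb F_q$. Thus $|V_i|=q^m$. For $e=(e_1,\dots,e_c)\in V_1\times\dots\times V_c$ with $e_i=(g_i,\gamma_i)$, define
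\[
\Phi(e)=\sum_{i=1}^r\gamma_i+\sum_{1\le i<j\le r}g_i(j)\,g_j(i),
\qquad
E_q=\{e:\Phi(e)=0\}.
\]
The last $t$ coordinates are unconstrained, and $|E_q|=q^{mc-1}$.

\begin{lemma}\label{lem:witness}
For every $e\in E_q$ there is a map $\psi_e\colon V_1\cup\dots\cup V_c\to P$ such that $\psi_e(e_i)=x_i$ for all $i$, and $\psi_e(e')$ is a face for every $e'\in E_q\sm\{e\}$.
\end{lemma}
\begin{proof}
Put $\psi_e(e_i)=x_i$, and color all other vertices of $V_{r+j}$ with $b_j$. Now let $i\in[r]$ and $y=(g,\gamma)\in V_i\sm\{e_i\}$. Let $e^y$ denote $e$ with $e_i$ replaced by $y$. If $\Phi(e^y)\ne0$, put $\psi_e(y)=o_i$. Otherwise $g\ne g_i$, since $g=g_i$ would force $\gamma=\gamma_i$. In this case put
\[
\psi_e(y)=(i,T),\qquad T=\{j\in[r]\sm\{i\}: g(j)\ne g_i(j)\}.
\]
The polynomial $g-g_i$ has at most $m-2$ roots, so $|T|\ge r-m+1$ and $(i,T)\in N_i$.

Let $e'\in E_q\sm\{e\}$. Then $\psi_e(e')$ is the union of a word $\tau$ and a row, and it differs from $\Sigma$. By (P1), it suffices to show that $\tau$ is allowed. If $\tau$ has support $\{i\}$ and $y=e'_i$, then $\Phi(e^y)=\Phi(e')=0$, so $\tau_i\ne o_i$. Suppose that $\tau$ has support $\{i,j\}$, with $\tau_i\in N_i$ and $\tau_j\in N_j$. Write $e'_i=y=(g,\gamma)$ and $e'_j=y'=(g',\gamma')$. Then
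\[
0=\Phi(e')-\Phi(e^y)-\Phi(e^{y'})+\Phi(e)=\bigl(g(j)-g_i(j)\bigr)\bigl(g'(i)-g_j(i)\bigr).
\]
One factor vanishes, so $\tau_i$ and $\tau_j$ do not conflict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We apply Theorem~\ref{thm:bjk} with $\delta=(mc-1)/m$. Given $M$ strings of length $n$, let $q\ge r$ be the least prime with $q^{mc-1}\ge M$. By Bertrand's postulate, $q=\Oh(M^{1/(mc-1)})$. Assign an input string $w_e$ to each $e\in E_q$ so that every input is used at least once. We call a string \emph{satisfiable} if it encodes a satisfiable $3$-CNF formula.

\paragraph{Storing the inputs.}
For each $(j,\beta)\in[n]\times\{0,1\}$, take a copy of $V_1\cup\dots\cup V_c$, and give its vertices the list $P$. For each $e\in E_q$ with $w_e[j]\ne\beta$, add a \emph{constraint vertex} adjacent to the $c$ vertices of $e$ in this copy. Its list is the set of all blocks. It can be colored exactly when the colors of its neighbors form a face.

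\paragraph{The selector.}
Introduce a Boolean variable $s_v$ for each vertex $v$ of each copy. Consider a circuit whose inputs are a tuple $e\in V_1\times\dots\times V_c$, a string $w\in\{0,1\}^n$, a truth assignment, and the variables $s_v$. It checks that $\Phi(e)=0$, that the assignment satisfies the formula encoded by $w$, and that
\begin{equation}\label{eq:select}
s_v\text{ is true exactly when $v$ is a vertex of $e$ in one of the copies }(j,w[j]),\ j\in[n].
\end{equation}
The first two checks take $(n\log q)^{\Oh(1)}$ gates, and the last takes $\Oh(\log q)$ gates for each $v$. The standard translation gives a $3$-CNF formula $\Psi$ of size $q^m(n\log q)^{\Oh(1)}$. Values of the $s_v$ extend to a satisfying assignment of $\Psi$ if and only if \eqref{eq:select} holds for some $e\in E_q$ and some satisfiable $w$.

Suppose that a vertex $u$ has the list $\{\top,\bot\}$ and a vertex $u'$ has a list contained in $P$. We can restrict their pair of colors to any prescribed set: add a common neighbor whose list consists of the corresponding small blocks. Represent each variable of $\Psi$ by a vertex with the list $\{\top,\bot\}$. Represent each clause by a vertex whose list consists of three points of $P$, one for each literal. Using the gadget, require that the literal chosen by this vertex is true. Finally, for each copy $v$ of a vertex of $V_i$, use the gadget to require that $v$ has color $x_i$ whenever $s_v$ is true.

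The construction takes polynomial time. The constraint vertices are pairwise non-adjacent and have degree $c$. The remaining vertices form a vertex cover of size
\[
q^m(n\log q)^{\Oh(1)}=M^{1/\delta+o(1)}n^{\Oh(1)}.
\]

\paragraph{Correctness.}
Suppose that $w_e$ is satisfiable. Satisfy $\Psi$ using $e$ and $w=w_e$. Color each copy $(j,w[j])$ by $\psi_e$. This agrees with the requirements imposed by the $s_v$. Such a copy has no constraint vertex for $e$, and its other constraint vertices can be colored by Lemma~\ref{lem:witness}. In each remaining copy all $s_v$ are false, and we give all vertices the same color. This extends to a list homomorphism.

Conversely, a list homomorphism yields $e\in E_q$ and a satisfiable $w$ for which \eqref{eq:select} holds. In each copy $(j,w[j])$, the vertices of $e$ have the colors $\Sigma$, which is not a face. Hence this copy has no constraint vertex for $e$, that is, $w_e[j]=w[j]$. So $w_e=w$ is satisfiable.
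\end{proof}

\section{Kernel with few vertices}

This section is independent of the target graphs.

\thmvertices*

\begin{proof}
Let $c=c^*(H)\ge3$, and let $X$ be the given vertex cover. Take a variable for each $v\in X$ and each color in $\cL(v)$, and require at least one true variable for each $v$. Add clauses that exclude non-adjacent colors on the edges of $G[X]$, and clauses that exclude all violations of the condition in Observation~\ref{obs:extend}. After splitting the first $k$ clauses into clauses of size three, we have an equivalent formula with $\Oh(k)$ variables and clauses of size at most $c$. We may assume that no clause is empty.

For each nonempty set of at most $\lceil c/2\rceil$ literals, add a variable equal to their disjunction. It can be defined from the variable of a smaller set by $\Oh(1)$ clauses of size at most three. Every original clause now takes the form $\xi\vee\eta$ for two new variables, which may coincide. In total there are $\Oh(k^{\lceil c/2\rceil})$ variables and defining clauses. It remains to encode each of these with $\Oh(1)$ vertices, and each clause $\xi\vee\eta$ with no new vertex.

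An obstruction of size at least $3$ provides colors $p_1,p_2,p_3$ and $p_1',p_2',p_3'$ such that $p_i$ is adjacent to $p_j'$ exactly when $i\ne j$. Call a vertex \emph{ordinary} if its list is contained in $\{p_1,p_2,p_3\}$. Let $u,v$ be ordinary, and let $\{i,j,l\}=[3]$.
\begin{itemize}
\item A common neighbor with the list $\{p_i',p_j'\}$ forbids exactly $\{\vphi(u),\vphi(v)\}=\{p_i,p_j\}$.
\item To forbid $\vphi(u)=\vphi(v)=p_i$, add a vertex $z$ with the list $\{p_j,p_l\}$. Then forbid $\{\vphi(u),\vphi(z)\}=\{p_i,p_j\}$ and $\{\vphi(v),\vphi(z)\}=\{p_i,p_l\}$.
\item To forbid $(\vphi(u),\vphi(v))=(p_i,p_j)$, add a vertex $z$ with the list $\{p_i,p_j\}$. Then forbid $\vphi(u)=\vphi(z)=p_i$ and $\vphi(v)=\vphi(z)=p_j$.
\end{itemize}
So any binary constraint on ordinary vertices costs $\Oh(1)$ vertices. Represent a variable $\xi$ by a vertex $v_\xi$ with the list $\{p_1,p_2\}$, where $p_1$ means false. Represent a defining clause by an ordinary vertex that selects a true literal.

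For each $\xi$, add a vertex $z_\xi$ with the list $\{p_2,p_3\}$, constrained to have color $p_3$ exactly when $\xi$ is false. Give it a neighbor $v_\xi'$ with the list $\{p_1',p_3'\}$. If $\xi$ is false, then $v'_\xi$ must take $p_1'$, and otherwise it may take $p_3'$. The single edge $v_\xi v'_\eta$ now encodes $\xi\vee\eta$. This proves the first statement.

For the second, note that $\lceil c/2\rceil\le c-1\le d^*(H)$ when $c\ge3$. If $c^*(H)\le2$, then either $H$ is a bi-arc graph and there is a kernel of constant size, or $c^*(H)=d^*(H)=2$ and Theorem~\ref{thm:known}(a) applies.
\end{proof}

\section{Tight kernel}\label{sec:tight}

Throughout this section $H$ is a target graph. By Lemma~\ref{lem:cstar}, only two obstructions have size $c$. We show that every family of at least $8k^{c-1/m}$ constraints of arity $c$ contains a constraint that cannot be the only violated one because of either obstruction.

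\subsection{Removable edges}

A family of $n$-element sets is a \emph{cycle} if every $(n-1)$-element set is contained in an even number of its members. Suppose that the underlying vertices are labeled with $n$ labels. A member is \emph{rainbow} if it carries all the labels.

\begin{observation}\label{obs:parity}
Every cycle has an even number of rainbow members.
\end{observation}
\begin{proof}
Fix one label. Count the pairs consisting of a member and an $(n-1)$-element subset of it that carries all the other labels. The total is even, by the definition of a cycle. A rainbow member contributes $1$, and any other member contributes $0$ or $2$.
\end{proof}

Let $E$ be a $c$-uniform hypergraph. For a vertex set $J$ and vertices $y_u\notin J$, $u\in J$, the \emph{common link} $\Gamma(J,y)$ consists of all sets $w$ of size $c-|J|$ that avoid $J$ and the vertices $y_u$ and satisfy
\[
w\cup J\in E\qquad\text{and}\qquad w\cup(J\sm\{u\})\cup\{y_u\}\in E\quad\text{for all }u\in J .
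\]
A \emph{substitute} for $u$ in an edge $e\ni u$ is a vertex $y\notin e$ with $(e\sm\{u\})\cup\{y\}\in E$.

\begin{definition}
An edge $e$ is \emph{removable} if one can choose a substitute $y_u$ for each $u\in e$ so that, for every $J\subseteq e$ with $1\le|J|\le m-1$, the set $e\sm J$ belongs to a cycle contained in $\Gamma(J,y)$.
\end{definition}

A removable edge can be found in polynomial time if one exists: try all edges and all substitutes, and use Gaussian elimination over $\mathrm{GF}(2)$.

\begin{lemma}\label{lem:dense}
A $c$-uniform hypergraph with $k\ge1$ vertices and at least $8k^{c-1/m}$ edges has a removable edge.
\end{lemma}
\begin{proof}
As long as some $(c-1)$-element set lies in at least one and at most $4k^{1-1/m}$ edges, delete those edges. At most $4k^{c-1/m}$ edges are lost. In the remaining hypergraph $E$ we have $|E|\ge4k^{c-1/m}$, and every vertex of every edge has at least $3k^{1-1/m}$ substitutes. An edge that is removable in $E$ is also removable in the original hypergraph.

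Call a triple $(e,J,(y_u)_{u\in J})$ \emph{bad} if $e\sm J$ is a member of $\Gamma(J,y)$ that belongs to no cycle of $\Gamma(J,y)$. Let $|J|=j$. There are at most $k^{2j}$ choices of $J$ and $(y_u)_{u\in J}$. Represent each member of $\Gamma(J,y)$ by the incidence vector of its subsets of size $c-j-1$. The members that belong to no cycle have linearly independent vectors over $\mathrm{GF}(2)$, so there are at most $k^{c-j-1}$ of them. Hence at most $k^{c+j-1}$ triples with $|J|=j$ are bad.

Choose $e\in E$ uniformly at random, and choose the substitutes for its vertices uniformly and independently. The probability that this produces a bad triple with $1\le|J|\le m-1$ is at most
\[
\sum_{j=1}^{m-1}\frac{k^{c+j-1}}{4k^{c-1/m}\,(3k^{1-1/m})^j}
=\sum_{j=1}^{m-1}\frac{k^{(j+1)/m-1}}{4\cdot3^j}<1 .\qedhere
\]
\end{proof}

The next two subsections prove the main property of removable edges.

\begin{lemma}\label{lem:key}
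Let $e$ be a removable edge of a $c$-uniform hypergraph $E$. Let $\vphi$ map the vertices of $E$ to $V(H)$ so that $\vphi(e')$ has a common neighbor in $H$ for every $e'\in E\sm\{e\}$. Then $\vphi(e)\ne\Sigma$ and $\vphi(e)\ne\{F_1,\dots,F_c\}$.
\end{lemma}

\subsection{Edges colored with points}

\begin{proof}[Proof of Lemma~\ref{lem:key}, first part]
Suppose that $e=\{u_1,\dots,u_c\}$ and $\vphi(u_i)=x_i$. Let $p_i$ be the color of the chosen substitute for $u_i$. The set $(\Sigma\sm\{x_i\})\cup\{p_i\}$ has a common neighbor, so $p_i\in F_i$.

Let $J\subseteq[c]$ with $1\le|J|\le m-1$, and write $x_J=\{x_j:j\in J\}$. Label $V(H)$ with the elements of $[c]\sm J$ so that $x_j$ has label $j$ for each $j\notin J$. Through $\vphi$, this labels the vertices of $E$. The set $\{u_j:j\notin J\}$ is a rainbow member of a cycle in the common link. By Observation~\ref{obs:parity}, the cycle has a second rainbow member. Let $R$ be the set of its colors. The edges of $E$ that place this member in the link all differ from $e$. Therefore $R$ has exactly one point with each label, and
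\begin{equation}\label{eq:faces}
R\cup x_J\quad\text{and}\quad R\cup x_{J\sm\{l\}}\cup\{p_l\}\ \ (l\in J)\quad\text{are faces.}
\end{equation}
We choose $J$ and the labels so that this is impossible.

\paragraph{Hexagon graphs.}
Take $J=\{2\}$. Then $p_2\in\{h_5,h_0\}\cup\ba$, and \eqref{eq:faces} says that $R\cup\{h_1\}$ and $R\cup\{p_2\}$ are faces.

Suppose that $p_2\in\{h_5,h_0\}$. Give $h_3$ the label of $a_1$, and give every other color outside $\ba$ the label of $h_0$. Then $R=(\ba\sm\{a_1\})\cup\{\alpha,\beta\}$, where $\alpha\in\{a_1,h_3\}$ and $\beta\notin\ba\cup\{h_3\}$. The only arc containing $h_1$ and $h_3$ is even. So for either value of $\alpha$, a block containing $R\cup\{h_1\}$ contains $\ba$ and equals $F_1$. Hence $\beta\in\{h_1,h_2\}$. If $\alpha=a_1$, then $F_1$ is the only block containing $R$. If $\alpha=h_3$, then any block containing $R$ has its arc centered at $h_2$ or $h_3$. None of these blocks contains $p_2$, a contradiction.

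Suppose that $p_2=a_j$. Give $h_5$ the label of $h_0$, and give every color outside $\ba\cup\{h_5,h_0\}$ the label of $a_j$. Then $R=(\ba\sm\{a_j\})\cup\{\alpha,\beta\}$, where $\alpha\in\{h_5,h_0\}$ and $\beta$ has the label of $a_j$. A block containing $R\cup\{a_j\}$ is $F_2$ or $\{h_3,h_4,h_5\}\cup\ba$. So either $\beta=a_j$, or $\alpha=h_5$ and $\beta\in\{h_3,h_4\}$. In the first case $R\cup\{h_1\}$ is not a face, because $\alpha\notin F_1$. In the second case it is not a face, because no arc contains $h_1$, $h_5$, and $\beta$. This is again a contradiction.

\paragraph{Pattern graphs.}
We first show that $p_l\in N_l$ for every $l\in[r]$. Otherwise $p_l=x_i$ for some $i\in[c]\sm\{l\}$. Take $J=\{l\}$, and give the label $i$ to all colors outside $\Sigma\sm x_J$. Then $R=(\Sigma\sm\{x_l,x_i\})\cup\{\alpha\}$ with $\alpha\notin\Sigma\sm\{x_l,x_i\}$. The two faces in \eqref{eq:faces} show that $\alpha\in F_i\cap F_l$. This contradicts Lemma~\ref{lem:pattern}(ii).

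So $p_l=(l,T_l)$ for each $l\in[r]$. By Observation~\ref{obs:pigeon}, there are $i\in[r]$ and $J\subseteq[r]\sm\{i\}$ such that $|J|=m-1$ and $i\in T_l$ for all $l\in J$. Again give the label $i$ to all colors outside $\Sigma\sm x_J$. Then $R=(\Sigma\sm x_{J\cup\{i\}})\cup\{\alpha\}$, where $\alpha$ has label $i$. Since $R\cup x_J$ is a face, we have $\alpha\in F_i$, and so $\alpha\in x_J\cup N_i$.

If $\alpha=x_l$ with $l\in J$, then $(\Sigma\sm\{x_i\})\cup\{p_l\}$ is a face by \eqref{eq:faces}. This is impossible, since $p_l\notin F_i$. So $\alpha=(i,T)\in N_i$. The sets $T$ and $J$ are subsets of $[r]\sm\{i\}$ whose sizes sum to at least $r$, so they share an element $l$. Now $\alpha$ conflicts with $p_l$, while $(\Sigma\sm\{x_i,x_l\})\cup\{\alpha,p_l\}$ is a face by \eqref{eq:faces}. This contradicts Lemma~\ref{lem:pattern}(i).
\end{proof}

\subsection{Edges colored with blocks}

Call a set $\Lambda\supseteq\Sigma$ of points \emph{separable} if there are distinct $x_i,x_j\in\Sigma$ with the following property. Writing $\Sigma'=\Sigma\sm\{x_i,x_j\}$, the set $\Lambda\sm\Sigma'$ splits into two \emph{sides}, one containing $x_i$ and the other containing $x_j$, so that no block containing $\Sigma'$ meets both sides. Note that no small block contains $\Sigma'$.

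Put $l=2$ for hexagon graphs and $l=r+1$ for pattern graphs. The descriptions of the blocks $F_j$ in Lemmas~\ref{lem:hex} and~\ref{lem:pattern} show that $\bigcap_{j\ne l}F_j=\{x_l\}$.

\begin{lemma}\label{lem:separable}
If a block $W$ contains $x_l$, then $\Lambda=F_l\cup W$ is separable.
\end{lemma}
\begin{proof}
\emph{Hexagon graphs.} Here $F_l=\{h_5,h_0\}\cup\ba$ and $h_1\in W$. Hence $h_4\notin\Lambda$. Also, $\Lambda$ does not contain both $h_3$ and $b_1$, because the arc $\{h_1,h_2,h_3\}$ is even. In both cases below, one side is $\Lambda\cap\{h_1,h_2\}$.

If $h_3\notin\Lambda$, take the pair $h_0,h_1$. The blocks containing $\Sigma'=\ba$ are $F_1$, $F_2$, and $\{h_3,h_4,h_5\}\cup\ba$. They meet $\Lambda\sm\Sigma'$ inside $\{h_1,h_2\}$, $\{h_5,h_0\}$, and $\{h_5\}$, respectively.

If $b_1\notin\Lambda$, take the pair $h_1,a_1$. The blocks containing $\Sigma'=\{h_0,a_2,\dots,a_t\}$ are $F_3$, $F_2$, and $\{h_4,h_5,h_0,b_1,a_2,\dots,a_t\}$. They meet $\Lambda\sm\Sigma'$ inside $\{h_1,h_2\}$, $\{h_5,a_1\}$, and $\{h_5\}$, respectively.

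\medskip\noindent\emph{Pattern graphs.} Here $F_l=(\Sigma\sm\{a_1\})\cup\{b_1,b_3\}$ and $a_1\in W$. Suppose first that $\Lambda\cap N_i=\emptyset$ for some $i\in[r]$. Take the pair $x_i,a_1$, and let one side be $\{a_1\}$. The only block containing $\Sigma'$ and $a_1$ is $F_i$, and it misses the other side. So we may assume that $W$ meets every $N_i$. Then $W$ is of kind (B1), (B2), or (B3).

Suppose that $W$ is of kind (B3). As $a_1\in W$, we have $b_2\notin\Lambda$. Take the pair $a_2,a_3$. A block containing $\Sigma'$ contains $\sigma$, $a_1$, and $a_4,a_5,a_6$, so it is $F_{r+2}$ or $F_{r+3}$. These two blocks meet $\Lambda\sm\Sigma'$ in $\{a_3,b_1\}$ and $\{a_2,b_3\}$, respectively. So we can let one side be $\{a_3,b_1\}$.

In the remaining case, $W\cap U$ is a word $\tau$ with $\tau_i\in N_i$ for all $i$, and $\Lambda\subseteq\sigma\cup\tau\cup Z$. By Observation~\ref{obs:pigeon}, there are $i<j$ such that $\tau_i$ and $\tau_j$ conflict. Take the pair $x_i,x_j$, and let the first side be $\Lambda\cap\{x_j,\tau_i,b_1,b_2,b_3\}$. A block containing $\Sigma'$ contains $\ba$. So it is $F_i$, or $F_j$, or a block (B1) whose word $\tau'$ has support $\{i,j\}$.
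\begin{itemize}
\item The block $F_i$ meets $\Lambda\sm\Sigma'$ in $\{x_j,\tau_i\}$, and $F_j$ meets it in $\{x_i,\tau_j\}$.
\item If $\tau'$ has type 1, then $\tau'_i$ conflicts with $\tau_j$. Since $\tau'$ is allowed, $\tau'_j\ne\tau_j$. So the block meets $\Lambda\sm\Sigma'$ inside $\{\tau_i,b_1,b_2,b_3\}$.
\item If $\tau'$ has type 2, then $\tau'_i\ne\tau_i$. So the block meets $\Lambda\sm\Sigma'$ inside $\{\tau_j,b_4,b_5,b_6\}$.
\end{itemize}
None of these blocks meets both sides.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}, second part]
Suppose that $e=\{u_1,\dots,u_c\}$ and $\vphi(u_i)=F_i$. Let $y$ be the chosen substitute for $u_l$, and let $W=\vphi(y)$. The color $W$ and the blocks $F_j$ with $j\ne l$ have a common neighbor, which can only be $x_l$. Thus $W$ is a block containing $x_l$, and $\Lambda=F_l\cup W$ is separable, say for the pair $x_i,x_j$.

Define $\pi\colon\Lambda\to[c]$ by $\pi(x_h)=h$ on $\Sigma'$, by $\pi=i$ on the side of $x_i$, and by $\pi=j$ on the side of $x_j$. By separability, no block $B$ satisfies $\pi(B\cap\Lambda)=[c]$. Label each block $B$ with an index outside $\pi(B\cap\Lambda)$, and label the points arbitrarily. Since $F_h\supseteq\Sigma\sm\{x_h\}$, the block $F_h$ gets label $h$. So $e$ is rainbow.

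Take a cycle that contains $e\sm\{u_l\}$ in the common link of $u_l$ and $y$. The sets $w\cup\{u_l\}$ and $w\cup\{y\}$, where $w$ ranges over this cycle, form a cycle in $E$ that contains $e$. Let $e'\ne e$ be a member of it. Then $\vphi(e')$ contains $F_l$ or $W$, so its common neighbor is a point $p\in\Lambda$. All colors in $\vphi(e')$ are blocks containing $p$, and none of them has the label $\pi(p)$. Hence $e$ is the only rainbow member, contrary to Observation~\ref{obs:parity}.
\end{proof}

\subsection{The kernel and the value of \texorpdfstring{$d^*(H)$}{d*(H)}}

\begin{theorem}\label{thm:upper}
Let $H$ be a target graph. Then \LHC parameterized by the size $k$ of a vertex cover has a kernel with $\Oh(k^{c-1/m})$ vertices and edges.
\end{theorem}
\begin{proof}
Let $X$ be the given vertex cover of $G$, with $k=|X|\ge1$. For $L\subseteq V(H)$, call a set $S\subseteq X$ an \emph{$L$-constraint} if $|S|\le c$ and $S\subseteq N(v)$ for some $v\notin X$ with $\cL(v)=L$. A coloring $\vphi$ of $X$ \emph{satisfies} it if $\vphi(S)$ has a common neighbor in $L$.

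For each $L$, start with the hypergraph $E_L$ of all $L$-constraints of size $c$. While $|E_L|\ge8k^{c-1/m}$, delete an edge that is removable in the current hypergraph. Such an edge exists by Lemma~\ref{lem:dense}. We \emph{keep} the final members of $E_L$ and all $L$-constraints of size less than $c$. The output consists of $G[X]$ with its lists and, for each kept $L$-constraint $S$, a new vertex with list $L$ and neighborhood $S$. It is computed in polynomial time. It has $\Oh(k^2+k^{c-1}+k^{c-1/m})=\Oh(k^{c-1/m})$ vertices and edges.

A list homomorphism of $G$ satisfies all constraints, so it gives one of the output. Conversely, let $\vphi$ be a list homomorphism of the output. Then $\vphi$ satisfies all kept constraints. Fix $L$, and suppose that $\vphi$ violates some deleted $L$-constraint. Let $e$ be the last deleted one that it violates. All proper subsets of $e$ were kept, so $\vphi(e)$ is an obstruction for $L$ of size $c$. By Lemma~\ref{lem:cstar}, it equals $\Sigma$ or $\{F_1,\dots,F_c\}$. But when $e$ was deleted, it was removable in a hypergraph whose other edges are all satisfied by $\vphi$. This contradicts Lemma~\ref{lem:key}.

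So $\vphi$ satisfies all constraints. Since $c^*(H)=c$, Observation~\ref{obs:extend} shows that $\vphi|_X$ extends to $G$.
\end{proof}

\begin{lemma}\label{lem:dstar}
Every target graph $H$ satisfies $d^*(H)=c-1$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:known} and Lemma~\ref{lem:cstar}, we have $d^*(H)\in\{c-1,c\}$. Suppose that $L$, $v_1,\dots,v_c$, and $v_1',\dots,v_c'$ form a lower bound structure. Then $\{v_1,\dots,v_c\}$ is an obstruction, so it equals $\Sigma$ or $\{F_1,\dots,F_c\}$.

Take the complete $c$-partite hypergraph with parts of size $n$, where $n$ is so large that $n^c\ge8(cn)^{c-1/m}$. By Lemma~\ref{lem:dense}, it has a removable edge $e$. In the $i$-th part, color the vertex of $e$ with $v_i$ and all other vertices with $v_i'$. The colors of every edge other than $e$ then have a common neighbor. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\thmmain*

\begin{proof}
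If $m=2$ and $d\ge3$, take the hexagon graph with $t=d-1$. If $d\ge2m+3$, take the pattern graph with $r=d-5\ge2m-2$. In both cases $c=d+1$. Lemmas~\ref{lem:cstar} and~\ref{lem:dstar} show that $H$ is non-bi-arc and give the values of $c^*(H)$ and $d^*(H)$. Theorems~\ref{thm:lower} and~\ref{thm:upper} give the value of $\delta(H)$.
\end{proof}

Corollary~\ref{cor:gap} is the case $d=c-1$ and $m=\lfloor c/2\rfloor-2$.

\end{document}
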